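\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\Cliff}{\mathrm{Cliff}}

\title{Linearly stable series with unstable kernel bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove the Clifford index and gonality conjectures of Mistretta and Stoppino on every curve of genus at least two. We find the exact numerical range in which linear stability of a $g^r_d$ implies stability of its kernel bundle, both for series with $d<2r$ on any curve of genus at least three and for complete series with $r\geq 64$.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$ and gonality $\gamma$, and let $(L,V)$ be a base point free $g^r_d$ on $C$, with kernel bundle $M_{V,L}=\ker(V\otimes\oo_C\to L)$.

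If $M_{V,L}$ is (semi)stable, then $(L,V)$ is linearly (semi)stable in the sense of Mumford \cite{Mum}. Mistretta and Stoppino conjectured the converse when $d\leq 2r+\Cliff(C)$, and more generally when $d\leq\gamma r$ \cite[Conjectures 6.1 and 8.6]{MS}. We call these the \emph{Clifford index conjecture} and the \emph{gonality conjecture}.

Our first result is that both conjectures fail on every curve. More precisely, if $g\geq3$ and $d<2r$, then the converse holds for all $g^r_d$'s on $C$ if and only if $d\leq r+2g$ (Theorem \ref{A}).

Our second result concerns complete series. For each $r\geq 64$ we find all the degrees $d$ for which linear stability implies stability on every curve (Theorem \ref{B}). The change takes place when $d-2r$ has order $\sqrt r$, and it is caused by double covers. In particular the gonality conjecture fails for complete series too.

The Clifford index conjecture was proved for complete series and in some other ranges in \cite{MS}. One of the ranges stated there has to be restricted (see Remark \ref{four}). The converse is also known for complete series on general and on hyperelliptic curves \cite{CT}, and for series with $d\leq g+r$ on general curves \cite{Luna}. Versions in higher rank are studied in \cite{CHL,BO}.

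Outside the range of the two conjectures, linearly stable incomplete series with unstable kernel bundle appear in \cite[\S 8]{MS}. The closest earlier work is by Castorena, Mistretta and Torres-L\'opez \cite{CMT}. They found a complete $g^2_{15}$ of this kind on smooth plane septics, disproving a third conjecture of \cite{MS}. As they point out, it has $d>\gamma r$. Our destabilizing bundles, like theirs, come from sections of a bundle of rank two.

Series with $d<2r$ are treated first, by means of general extensions of line bundles. Complete series are treated afterwards, by means of direct images under double covers.

\subsection{Notations}

Curves are smooth, connected and projective over $\mathbb C$, and $K$ is the canonical bundle of $C$. A $g^r_d$ is a pair $(L,V)$ with $\deg L=d$ and $V\subset H^0(L)$ of dimension $r+1$. It is \emph{generated} if it has no base points. We write $M_L$ for $M_{H^0(L),L}$, and $V(-D)$ for $V\cap H^0(L(-D))$.

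For $W\subset V$ with $\dim W\geq2$, let $L_W\subset L$ be the subsheaf generated by $W$, and put
\[
\lambda(W)=\frac{\deg L_W}{\dim W-1}.
\]
A generated series is \emph{linearly stable} if $\lambda(W)>d/r$ for all such $W\neq V$, and \emph{linearly semistable} if $\lambda(W)\geq d/r$. The subsheaf $M_{W,L_W}$ of $M_{V,L}$ has slope $-\lambda(W)$, which gives the implication recalled above.

We use the theorems of Clifford and Riemann--Roch in the following form. A line bundle with $h^0\geq\rho+1\geq1$ has degree at least $2\rho$ if it is special, and at least $\rho+g$ otherwise. An effective special line bundle has $h^0+h^1\leq g+1$. We also use that, if $W$ generates a bundle of rank $q$ on a curve, then fewer than $q$ general elements of $W$ span a trivial subbundle. A set of negative dimension is empty.

\section{Series of degree less than $2r$}

Here $C$ is an arbitrary curve of genus $g\geq2$, and $r\geq2$.

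\begin{thm}\label{A}
Let $d<2r$.
\begin{enumerate}
\item[(i)] If $d\leq r+2g$, a generated $g^r_d$ on $C$ is linearly (semi)stable if and only if its kernel bundle is (semi)stable.
\item[(ii)] Let $d>r+2g$, and if $g=2$ let $(r,d)=(6,11)$. Then every line bundle $L$ of degree $d$ carries a very ample, linearly stable series $(L,V)$ of dimension $r$ such that $M_{V,L}$ is not semistable.
\end{enumerate}
\end{thm}

The new part is (ii). Part (i) is essentially contained in Mistretta's work on subspaces of codimension at most $g$ \cite{Mis}. We include a short proof, by an argument of the kind used in \cite{Mer}.

\subsection{Proof of the theorem}

The first lemma is a construction of Butler \cite{But}.

\begin{lem}\label{butler}
Let $(L,V)$ be generated, and let $S\subsetneq M_{V,L}$ be a subbundle of rank $s\geq1$ and degree $-e$. Let $W\subset V$ be the smallest subspace with $S\subset W\otimes\oo_C$, and put $F=(W\otimes\oo_C)/S$. Then $F$ is a bundle of degree $e$ and rank $q\geq1$, the map $W\to H^0(F)$ is injective, and $H^0(F^*)=0$. If $q=1$, then $W\neq V$ and $\lambda(W)=e/s$.
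\end{lem}

\begin{proof}
The sheaf $S$ is saturated in $V\otimes\oo_C$, so $F$ is locally free. A section of $F^*$ is a linear form on $W$ vanishing on $S$, and is zero by minimality. The evaluation $W\otimes\oo_C\to L$ factors through $F$. Hence $W$ injects into $H^0(F)$. If $q=1$, then $F\cong L_W$ and $\dim W=s+1\leq r$.
\end{proof}

\begin{proof}[Proof of (i)]
If $M_{V,L}$ is not stable, it has a stable subbundle $S$ with $s<r$ and $e/s\leq d/r<2$. If it is not semistable, we can take $e/s<d/r$. By Lemma \ref{butler} it is enough to show that $q=1$.

The bundle $M_K$ is semistable of slope $-2$ \cite{PR}, so $H^0(S^*\otimes M_K)=0$. Thus $H^0(S^*)\otimes H^0(K)$ injects into $H^0(S^*\otimes K)$. We have $h^0(S^*)\geq\dim W=s+q$ and $h^1(S^*\otimes K)=h^0(S)=0$. Therefore $g(s+q)\leq e+s(g-1)$, and
\[
qg\leq e-s\leq (d-r)s/r<2g. \qedhere
\]
\end{proof}

For part (ii), put
\[
t=\frac r{d-r}>1,\qquad z=d-r-2g\geq1,\qquad \sigma=\lfloor 2gt\rfloor+1,\qquad m=r-1-\sigma .
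\]
Since $2gt=r-zt$, we have $m=\lceil zt\rceil-2\geq0$. When $g=2$ we have $t=6/5$, $\sigma=5$ and $m=0$. In all cases
\begin{equation}\label{key}
\sigma-2s-g+1<0\qquad\text{for every integer }s\geq gt .
\end{equation}
Indeed $\sigma\leq 2s+1$, which suffices for $g\geq3$, while $s\geq3$ for $g=2$.

Fix a line bundle $N$ of degree $\sigma+2g-d=-(m+z+1)\leq-2$. Put $P=K\otimes N^{-1}$ and $p=h^0(P)=g+z+m$. Take a general class
\[
\xi\in \mathrm{Ext}^1(L,N)=H^0(L\otimes P)^*
\]
and the corresponding extension
\[
0\to N\to E\to L\to0,\qquad \deg E=\sigma+2g .
\]
For an effective divisor $D$, let $E_D\subset E$ be the inverse image of $L(-D)$. Part (b) below is the usual secant variety count (compare \cite{LN}).

\begin{lem}\label{count}
For general $\xi$ the following hold, for $0\leq a,b\leq d$.
\begin{enumerate}
\item[(a)] Let $\Sigma_{b,w}$ be the set of effective divisors $D$ of degree $b$ with $h^1(L(-D))=0$, $h^0(E_D)=w$ and $h^1(E_D)>0$. Then $\dim\Sigma_{b,w}\leq b-w$.
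\item[(b)] Let $T_a$ be the set of effective divisors $D$ of degree $d-a$ such that $L(-D)\to L$ lifts to $E$. Then $\dim T_a\leq\sigma+g+1-2a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $L(-D)$ is nonspecial, and put $\ell=h^0(L(-D))=d-b-g+1$. The coboundary
\[
H^0(L(-D))\to H^1(N)=H^0(P)^*
\]
sends $v$ to the form $u\mapsto\xi(uv)$. Its kernel is $H^0(E_D)$ and its cokernel is $H^1(E_D)$. For a fixed pair $(D,[u])$ with $0\neq u\in H^0(P)$, vanishing on $u\cdot H^0(L(-D))$ imposes $\ell$ independent conditions on $\xi$. For general $\xi$, the pairs with this vanishing thus form a set of dimension at most $b+p-1-\ell$. Its fibre over a point of $\Sigma_{b,w}$ is a nonempty projective space of dimension $p-\ell+w-1$. The bound follows.

(b) The map lifts if and only if $\xi$ vanishes on $H^0(L(-D)\otimes P)$, which has dimension $a+p$. So $\dim T_a\leq (d-a)-(a+p)=\sigma+g+1-2a$.
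\end{proof}

Since $\chi(E)=\sigma+2>0$, part (a) with $b=0$ gives $h^1(E)=0$. Hence $V_0=H^0(E)$ is a subspace of $H^0(L)$ of dimension $\sigma+2$, and $H^0(L)/V_0=H^1(N)$. Moreover,
\begin{equation}\label{nosub}
h^0(A)<gt+1\qquad\text{for every invertible subsheaf }A\subset E .
\end{equation}
Otherwise $h^0(A)=s+1$ with $s\geq gt>g$, so $\deg A=s+g$. As $H^0(N)=0$, the sheaf $A$ injects into $L$, and $T_{s+g}$ is nonempty. This contradicts (b) and (\ref{key}).

Let $V$ be a general subspace of $H^0(L)$ of dimension $r+1$ containing $V_0$. It has codimension $g+z$, and $\dim V/V_0=m$.

\begin{lem}\label{nodiv}
There is no divisor $D>0$ such that $\dim V(-D)=s+1\geq2$ and $d-\deg D\leq sd/r$.
\end{lem}

\begin{proof}
Suppose that $D$ exists, and put $b=\deg D$ and $A=L(-D)$. As $\deg A<2s$, the bundle $A$ is nonspecial. Write $h^0(A)=s+1+j$ with $j\geq0$, so that $\deg A=s+g+j$. The hypothesis becomes
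\begin{equation}\label{bad}
s\geq(g+j)t .
\end{equation}
The codimension of $V+H^0(A)$ in $H^0(L)$ is $k=g+z-j$. Since $r=(2g+z)t$, we have
\[
b=r-s+k\leq k(t+1),
\]
and in particular $k\geq1$. Put $w=h^0(E_D)=\dim V_0(-D)$ and $x=s+1-w$, so that $0\leq x\leq m$. The number $\kappa=h^1(E_D)$ is the codimension of $V_0+H^0(A)$, so
\[
\kappa=k+m-x\geq k .
\]
Thus $D\in\Sigma_{b,w}$.

\medskip
\emph{Step 1: the generality of $V$.}
The image of $H^0(A)$ in the $p$-dimensional space $H^0(L)/V_0$ has dimension $x+j$, and meets $V/V_0$ in dimension $x$. This is a Schubert condition on $V/V_0$ of codimension $x(p-m-j)=xk$. It follows that
\begin{equation}\label{schub}
xk\leq\dim\Sigma
\end{equation}
whenever $\Sigma$ contains $D$ and belongs to a finite list of constructible subsets of the $\Sigma_{b,w}$, fixed before choosing $V$. Our list consists of the $\Sigma_{b,w}$ and their subsets
\[
\Sigma_{b,w,a}=\{D\in\Sigma_{b,w}\mid D\leq D_0\text{ for some }D_0\in T_a\}.
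\]
A divisor has finitely many effective subdivisors, so $\dim\Sigma_{b,w,a}\leq\dim T_a$.

Taking $\Sigma=\Sigma_{b,w}$ gives $xk\leq b-w\leq k(t+1)-(g+j)t-1+x$, that is,
\[
(x-1)(k-1)\leq(k-g-j)t .
\]
If $x\geq1$, then $m\geq1$, so $g\geq3$. We obtain
\begin{equation}\label{xpos}
x\geq1\quad\Longrightarrow\quad k\geq g+j\geq3\ \text{ and }\ x-1<t .
\end{equation}
In particular $w\geq s>g$ if $x\leq1$. If $x\geq2$, then $w>s-t>g-1$, so $w\geq g$.

\medskip
\emph{Step 2: the sections of $E_D$ generate a subsheaf $G$ of rank two.}
Otherwise $G$ is a line bundle, say of degree $a$. It injects into $L(-D)$, so $D\in\Sigma_{b,w,a}$. We have $a\geq w+g-1-\varepsilon$, where $\varepsilon=0$ if $w>g$ and $\varepsilon=1$ if $w=g$. By Step 1, $2\varepsilon\leq x$. Now (\ref{xpos}), (\ref{schub}), Lemma \ref{count}(b) and (\ref{key}) give the contradiction
\[
3x\leq xk\leq\sigma+g+1-2a\leq(\sigma-2s-g+1)+2x+2\varepsilon<3x .
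\]

\medskip
\emph{Step 3: $w+\kappa>2g+2$.}
Put $y=s-g-j$, which is at least $1$ by (\ref{bad}). Then
\[
w+\kappa=2g+1+y+z-x+(m-x).
\]
If this is at most $2g+2$, then $y+z\leq x+1$. So $x\geq1$, $g\geq3$ and $y,z\leq x$. By (\ref{xpos}) and (\ref{bad}),
\[
x-1<t\leq1+y/3\leq1+x/3 .
\]
Hence $z\leq x\leq2$, and $zt\leq z+zy/3<z+y\leq x+1$. But then $m=\lceil zt\rceil-2<x$, which is false.

\medskip
\emph{Step 4: conclusion.}
A general section gives $0\to\oo_C\to G\to\det G\to0$, so $h^0(\det G)\geq w-1$. Therefore
\[
\deg E_D\geq\deg G\geq\min(2w-4,\ w-2+g).
\]
Riemann--Roch gives $\kappa\leq\max(2g+2-w,\ g)$, and so $k\leq\kappa\leq g$ by Step 3. If $x\geq1$, then (\ref{xpos}) gives $2k\geq(g+j)+(g+z-j)>2g$. Hence $x=0$ and $w=s+1>g$.

As $\kappa>0$, there is a nonzero map $E_D\to K$. Let $A_1$ be its kernel and $A_2$ its image. The line bundle $A_2$ is special, and it is effective by Step 2. The line bundle $A_1$ is effective because $w>g$. If $A_1$ were special, Clifford's theorem for both would give $w+\kappa\leq2g+2$. So $A_1$ is nonspecial and $h^1(A_2)=\kappa$. Consequently
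\[
h^0(A_2)\leq g+1-\kappa\leq g+1-k\leq j .
\]
By (\ref{bad}), $h^0(A_1)\geq s+1-j\geq gt+1$. This contradicts (\ref{nosub}).
\end{proof}

\begin{proof}[Proof of (ii)]
Lemma \ref{nodiv} with $\deg D=1$ and $s=r$ shows that $V$ has no base points. With $\deg D=2$ and $s=r-1$ it shows that $V$ is very ample, since $d<2r$.

Let $W\subsetneq V$ have dimension at least two. If $L_W=L$, then clearly $\lambda(W)>d/r$. Otherwise $L_W=L(-D)$ with $D>0$ and $W\subset V(-D)$, and the lemma gives $\lambda(W)>d/r$. So $(L,V)$ is linearly stable.

Since $\sigma+2\geq gt+1$, the space $V_0$ generates a subsheaf of rank two of $E$, by (\ref{nosub}). Hence $S=\ker(V_0\otimes\oo_C\to E)$ has rank $\sigma$ and degree at least $-(\sigma+2g)$. It is contained in $M_{V,L}$, and
\[
\mu(S)\geq-1-\frac{2g}\sigma>-1-\frac1t=-\frac dr=\mu(M_{V,L}). \qedhere
\]
\end{proof}

\subsection{The two conjectures}

\begin{cor}
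The Clifford index conjecture and the gonality conjecture fail on every curve of genus $g\geq2$, both for stability and for semistability.
\end{cor}

\begin{proof}
Apply Theorem \ref{A}(ii) with $(r,d)=(2g+2,4g+3)$. Both hypotheses hold, since $d<2r$, $\Cliff(C)\geq0$ and $\gamma\geq2$.
\end{proof}

In this example $m=0$, so $V=H^0(E)$ with $\deg E=4g+1$. The subsheaf $S$ has slope at least $-2+\frac1{2g+1}$, whereas $M_{V,L}$ has slope $-2+\frac1{2g+2}$.

\begin{rmk}\label{four}
Case (4) of \cite[Theorem 1.1]{MS}, in the arXiv version, asserts the equivalence of the two notions whenever $d\geq2g$ and $V$ has codimension at most $(d-2g)/2$. The series of Theorem \ref{A}(ii) satisfy these inequalities, so that assertion is not correct as stated. For $g\geq3$ and $d<2r$, Theorem \ref{A} shows that the missing hypothesis is exactly $\mathrm{codim}\,V\leq g$, as in \cite{Mis}. Our proofs use no result of \cite{MS}.
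\end{rmk}

\section{Complete series}

We now let the curve vary and take $V=H^0(L)$. For $d\leq2r$ the two notions of stability agree by \cite[Theorem 1.1(1)]{MS}. So we fix $r\geq2$ and $d>2r$, and put
\[
n=d-2r,\qquad h_0=\left\lfloor\frac{n-1}4\right\rfloor .
\]

\begin{thm}\label{B}
Assume that $r\geq64$ or that $d\leq5r/2$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some curve has a complete, generated, linearly stable $g^r_d$ whose kernel bundle is not stable.
\item[(ii)] Some curve of gonality $\gamma\geq d/r$ has a complete, nonspecial, very ample, linearly stable $g^r_d$ whose kernel bundle is not semistable.
\item[(iii)] $n\lfloor (r-h_0)/2\rfloor<2h_0r$.
\end{enumerate}
If $d\leq5r/2$, every curve as in (i) is a double cover of a curve of genus $h$ with $1\leq h\leq h_0$.
\end{thm}

We do not classify the pairs with $r<64$ and $d>5r/2$, although Proposition \ref{exist} gives examples in that range too.

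\subsection{Proof of the theorem}

A series is \emph{composed} with a double cover $\pi:C\to B$ if the ratios of its sections belong to $\mathbb C(B)$. Its moving part is then the pull-back of a series on $B$. We need three classical estimates.

\begin{lem}\label{cast}
Let $(A,U)$ be a $g^\rho_a$ on $C$ with $\rho\geq1$, possibly with base points. In (b) and (c), let $\pi:C\to B$ be a double cover with $g(B)=h$.
\begin{enumerate}
\item[(a)] If $U$ defines a birational map, $a<3\rho$ and $a\leq2g$, then $3\rho\leq2a-g+2$ and $a\geq g-1$.
\item[(b)] If $U$ is not composed with $\pi$, then $a\geq\rho+g-2h$.
\item[(c)] If $U$ is composed with $\pi$ and $a<4\rho$, then $a\geq2\rho+2h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may remove the base points. We have $\rho\geq2$, and $a\geq2\rho$ because $a\leq2g$. Castelnuovo's bound \cite[III.2]{ACGH} gives
\[
g\leq\sum_{i\geq1}\max\bigl(0,\,a-1-i(\rho-1)\bigr)\leq(a-\rho)+(a-2\rho+1)+1 .
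\]
The right-hand side equals $2a-3\rho+2$, which is at most $a+1$.

(b) The space $U$ generates a subsheaf $G\subset\pi_*A$ of rank two. Dividing by a general section gives
\[
\rho+1\leq\deg G+2\leq\deg\pi_*A+2=a-g+2h+1 .
\]

(c) The series on $B$ has degree less than $2\rho$. So it is nonspecial, and has degree at least $\rho+h$.
\end{proof}

Let $W^s_a$ be the locus of line bundles of degree $a$ with $h^0\geq s+1$, where $g-a+s\geq1$. Martens' theorem and Serre duality give $\dim W^s_a\leq a-2s$ on every curve. On a general curve, the Brill--Noether theorem says that $W^s_a$ has dimension $g-(s+1)(g-a+s)$, and is empty if this number is negative \cite[IV.5, V.1]{ACGH}.

\begin{prop}\label{exist}
Let $\pi:C\to B$ be a double cover with $g(C)=g=r+n$ and $g(B)=h\geq1$. Suppose that $4hr<n(r-1)$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $n<2r$ and $n\lfloor(r-h)/2\rfloor<2hr$;
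\item[(b)] $B$ is general and $n(r-h+2)<4hr$.
\end{enumerate}
Then a general line bundle $L$ of degree $d=g+r$ is linearly stable, and $M_L$ is not semistable.
\end{prop}

\begin{proof}
A general $L$ of degree $g+r$ is nonspecial and generated, with $h^0(L)=r+1$. Note that $g>n>4h$. In particular $L$ is not a pull-back from $B$, so $H^0(L)$ generates a subsheaf of rank two of $\pi_*L$. As $\deg\pi_*L=r-1+2h$, the kernel $S$ of $H^0(L)\otimes\oo_B\to\pi_*L$ has rank $r-1$ and degree at least $-(r-1+2h)$. The subsheaf $\pi^*S\subset M_L$ is destabilizing, because
\[
\mu(\pi^*S)\geq-2-\frac{4h}{r-1}>-2-\frac nr=\mu(M_L).
\]

For linear stability, let $A\subsetneq L$ be a generated line bundle of degree $a$ with $h^0(A)=s+1$, where $1\leq s<r$. We must show that $a/s>d/r$. If $A$ is nonspecial, then $a/s=1+g/s>1+g/r$. So assume that $A$ is special.

Suppose that $A$ lies in $\Sigma$, one of the finitely many loci $W^s_a(C)$ or $\pi^*W^s_{a/2}(B)$. Since $L$ is general and $L\otimes A^{-1}$ is effective, we have $\dim\Sigma+d-a\geq g$, that is,
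\begin{equation}\label{gen}
\dim\Sigma\geq a-r .
\end{equation}
By Martens' theorem, $2s\leq r$. If $|A|$ is not composed with $\pi$, Lemma \ref{cast}(b) gives
\[
\frac as\geq1+\frac{2(g-2h)}r>1+\frac gr .
\]

Otherwise $A=\pi^*A'$ with $h^0(A')=s+1$. Put $i=h^1(A')$, so that $a=2(s+h-i)$.

If $i=0$, then (\ref{gen}) gives $h\geq2s+2h-r$, so $s\leq\lfloor(r-h)/2\rfloor$. Under either hypothesis $ns<2hr$, and $a/s=2+2h/s>d/r$.

If $i>0$ and (a) holds, Clifford's theorem on $B$ gives $a/s\geq4>d/r$.

If $i>0$ and (b) holds, then $i\leq h/(s+1)$, and (\ref{gen}) gives
\[
h-2i\geq h-(s+1)i\geq2(s+h-i)-r .
\]
Hence $2s\leq r-h$, and
\[
\frac as\geq2+\frac{2h}{s+1}\geq2+\frac{4h}{r-h+2}>\frac dr. \qedhere
\]
\end{proof}

The next proposition shows that, for small $n$, double covers are the only source of examples. The device of splitting a rank two bundle with many sections into line bundles of small Clifford index goes back to Green and Lazarsfeld \cite{GL}.

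\begin{prop}\label{struct}
Let $1\leq n\leq r/2$, and let $|L|$ be a complete, generated, linearly stable $g^r_d$ on $C$ such that $M_L$ is not stable. Then $C$ is a double cover of a curve of genus $h$, with $4h<n$ and $n\lfloor(r-h)/2\rfloor<2hr$.
\end{prop}

\begin{proof}
Riemann--Roch gives $g\geq r+n$. Choose a stable subbundle $S\subset M_L$ of rank $s<r$ and degree $-e$, with $e/s\leq d/r\leq5/2$. Then $e-2s\leq ns/r$, and therefore
\begin{equation}\label{num}
e-2s\leq\min(n-1,\ s/2),\qquad e<s+g,\qquad e<2g-2 .
\end{equation}
Take $W$, $F$ and $q$ as in Lemma \ref{butler}. Linear stability forces $q\geq2$.

\medskip
\emph{Step 1: two line bundles.}
Divide $F$ by the trivial subbundle spanned by $q-2$ general elements of $W$. The quotient $F'$ has rank two and degree $e$, and is generated by the image $W'$ of $W$, which has dimension $s+2$.

The curve $C$ has finitely many involutions. Choose $\lceil s/2\rceil$ distinct points, no two of which are exchanged by any of them. Some nonzero $v\in W'$ vanishes at all these points. Let $A_1\subset F'$ be the line subbundle containing $v$, and put
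\[
A_2=F'/A_1,\qquad U_1=W'\cap H^0(A_1),\qquad U_2=W'/U_1\subset H^0(A_2).
\]
Write $a_i=\deg A_i$ and $\rho_i=\dim U_i-1$. Then
\[
a_1+a_2=e,\qquad\rho_1+\rho_2=s,\qquad a_1\geq s/2 .
\]

The inverse image of $A_1$ in $F$ has rank $q-1$ and degree $a_1$. It is generically generated by the inverse image of $U_1$ in $W$, of dimension $\rho_1+q-1$. The kernel of this evaluation is a subsheaf of $S$ of rank $\rho_1$ and degree at least $-a_1$. Since $S$ is stable, $a_1\geq\rho_1e/s$. Hence $a_2\leq\rho_2e/s$.

Also $a_2>0$, because $A_2$ is generated and $H^0(F^*)=0$. So $\rho_2\geq1$ and $a_2<3\rho_2$. The morphism defined by $U_2$ thus has degree one or two onto its image.

\medskip
\emph{Step 2: this morphism is not birational.}
Suppose that it is. We claim that $a_1\geq3\rho_1$. If not, then $\rho_1\geq1$ and $U_1$ also defines a map of degree one or two. In the first case Lemma \ref{cast}(a), applied to both series, gives $e\geq2g-2$. In the second case, parts (c) and (b) applied to the resulting double cover give
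\[
e\geq(2\rho_1+2h)+(\rho_2+g-2h)\geq s+g .
\]
Both contradict (\ref{num}), and the claim follows.

By the claim and Lemma \ref{cast}(a), $3s\leq a_1+2a_2-g+2$. So
\[
\frac s2\leq a_1\leq2e-3s-g+2\leq s+2(n-1)-(r+n)+2=s+n-r .
\]
This gives $r-n\leq s/2<r/2$, contrary to the hypothesis.

\medskip
\emph{Step 3: the genus of the quotient.}
We now know that $U_2$ is composed with a double cover $\pi:C\to B$. Put $h=g(B)$. Lemma \ref{cast}(c) gives $a_2-2\rho_2\geq2h$. If $\rho_1\geq1$, then $U_1$ is composed with $\pi$ too, since otherwise Lemma \ref{cast}(b) would give $e\geq s+g$.

So the divisor of $v\in H^0(A_1)$ has the form $\pi^*D+Z$, with $D$ and $Z$ effective and $h^0(D)\geq\rho_1+1$. (Take $D=0$ if $\rho_1=0$.) The chosen points have distinct images in $B$, so $\deg D+\deg Z\geq s/2$.

If $\deg D\geq2\rho_1$, then $a_1-2\rho_1\geq s/2$. Thus $e-2s\geq s/2+2h$, and $h=0$ by (\ref{num}). If $\deg D<2\rho_1$, then $D$ is nonspecial and $a_1-2\rho_1\geq2h$. Thus $4h\leq e-2s\leq n-1$. In both cases $4h<n$.

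\medskip
\emph{Step 4: a subseries coming from $B$.}
Put $\rho=\lfloor(r-h)/2\rfloor$, which is at least $1$. We claim that $\pi_*L$ has a line subbundle $A$ with $h^0(A)\geq\rho+1$.

If $L$ is special, take the kernel of a nonzero map $\pi_*L\to K_B$. It has at least $r+1-h$ sections. If $L$ is nonspecial, then $\deg\pi_*L=r-1+2h$. By Nagata's theorem \cite{Nag}, a bundle of rank two and degree $\delta$ on $B$ has a line subbundle $A$ of degree at least $(\delta-h)/2$. Here this gives $h^0(A)-1\geq(r-1-h)/2$, which proves the claim.

Regard $H^0(A)$ as a subspace of $H^0(L)$. Since $\deg A\leq h^0(A)-1+h$, we have
\[
\lambda(H^0(A))\leq2+\frac{2h}{h^0(A)-1}\leq2+\frac{2h}\rho .
\]
The subspace is proper, for otherwise the first inequality would give $n\leq2h$. Linear stability now gives $n/r<2h/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (ii) implies (i).

Assume (i). If $n\leq r/2$, Proposition \ref{struct} gives a double cover with $h\leq h_0$ and $n\lfloor(r-h)/2\rfloor<2hr$. This inequality forces $h\geq1$, and it remains true when $h$ increases. So (iii) and the last assertion of the theorem hold. If $n>r/2$, then $r\geq64$ and $h_0\geq8$. Hence $(n-4h_0)r\leq4r<nh_0$. This says that $n(r-h_0)<4h_0r$, and (iii) holds again.

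Assume (iii), so that $h_0\geq1$ and $n\geq5$. Every curve $B$ of genus $h$ has a double cover $C$ of any genus $g>4h$. By Lemma \ref{cast}(b), its gonality satisfies
\begin{equation}\label{gon}
\gamma\geq\min\bigl(2\,\mathrm{gon}(B),\ 2h+2\bigr).
\end{equation}
Recall also Halphen's theorem: a general line bundle of degree at least $g+3$ is very ample.

If $n<r$, then $4h_0r\leq(n-1)r<n(r-1)$. So Proposition \ref{exist}(a) applies with $h=h_0$. By (\ref{gon}) we have $\gamma\geq4>d/r$, and (ii) follows.

If $n\geq r$, then $r\geq64$. Let $h$ be the largest integer with $4hr<n(r-1)$. Then $h\geq15$ and $n(r-1)\leq4(h+1)r$, so
\[
n(r-h+2)=n(r-1)-n(h-3)\leq4(h+1)r-12r<4hr .
\]
Proposition \ref{exist}(b) applies to a general $B$ of genus $h$. Such a curve has $2\,\mathrm{gon}(B)\geq h+2$. By (\ref{gon}),
\[
\gamma\geq h+2\geq2+\frac{4(h+1)}{r-1}\geq\frac dr ,
\]
and (ii) follows.
\end{proof}

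\subsection{The threshold for complete series}

\begin{cor}
Let $r\geq64$ and $d>2r$. If $d\leq2r+2\sqrt r-3$, then on every curve each complete linearly stable $g^r_d$ has stable kernel bundle. If $d\geq2r+4\sqrt r+4$, then the gonality conjecture fails for some complete very ample $g^r_d$.
\end{cor}

\begin{proof}
Condition (iii) implies $n(r-h_0-1)<4h_0r$, and hence
\[
r\leq(n-4h_0)r<n(h_0+1)\leq n(n+3)/4 .
\]
This is impossible for $n\leq2\sqrt r-3$. If $n\geq4\sqrt r+4$, then
\[
nh_0\geq n(n-4)/4>4r\geq(n-4h_0)r ,
\]
which implies (iii).
\end{proof}

\begin{rmk}
There are also small examples. Proposition \ref{exist}(a) applies with $(r,n,h)=(4,6,1)$. So on any bielliptic curve of genus $10$, a general line bundle $L$ of degree $14$ gives a linearly stable, linearly normal embedding in $\mathbb P^4$. The bundle $M_L$ has slope $-7/2$ and contains a subsheaf of slope at least $-10/3$, although $14<\gamma r=16$.
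\end{rmk}

\end{document}
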